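\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\fs}{\mathfrak s}\newcommand{\fh}{\mathfrak h}\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\tr}{tr}

\title{\textsc{Real abelian subvarieties in families with many moduli}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider an algebraic family of $g$-dimensional abelian varieties over $\RR$ with $d$ moduli. Let $1\le k\le g/2$, and let $e$ be the least positive integer not dividing $k$. We prove that the real fibres containing a real abelian subvariety of dimension $k$ are dense as soon as $d\ge k(g-k)$ and $d>(e-1)g^2/4e^2$, with no infinitesimal or monodromy hypothesis. The second inequality can be dropped if the geometric generic fibre has endomorphism ring $\ZZ$, and also under a weak form of the Colombo--Pirola condition used by de Gaay Fortman. For each $k$ we determine, up to $O(g)$, the largest $d$ for which density can fail. We determine it exactly if $k\ge g/14$, and if $k$ is odd and $g$ is even.
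\end{abstract}

\section{Introduction}

In this paper a \emph{family} is a polarized abelian scheme $\psi:\mathcal A\to B$ over a smooth, geometrically connected variety $B$ over $\RR$. We write $g$ for its relative dimension and $d$ for its \emph{number of moduli}, the generic rank of the period map. We ask when the set
\[
R_k=\{t\in B(\RR): A_t \text{ has a $k$-dimensional abelian subvariety defined over }\RR\}
\]
is dense in $B(\RR)$ for the euclidean topology. Since $R_k=R_{g-k}$, we may suppose that $1\le k\le g/2$. Let $e\ge 2$ be the least positive integer that does not divide $k$. For $t\in B(\CC)$, let $q:H^{1,0}(A_t)\otimes H^{1,0}(A_t)\to T_t^*B$ be the codifferential of the period map.

\begin{condition}\label{cond}
At least one of the following holds.
\begin{enumerate}
\item[(i)] $d>\dfrac{e-1}{4e^2}\,g^2$.
\item[(ii)] The centre of the endomorphism algebra of the geometric generic fibre is a product of copies of $\QQ$ and of imaginary quadratic fields.
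\item[(iii)] For some $t\in B(\CC)$ and some $w\in H^{1,0}(A_t)$, the map $q(w,\cdot)$ is injective.
\end{enumerate}
\end{condition}

Here is our main result.

\begin{theorem}\label{main}
If $d\ge k(g-k)$ and Condition \ref{cond} holds, then $R_k$ is dense in $B(\RR)$.
\end{theorem}

In case (i), the only hypothesis is a lower bound on $d$. As $(e-1)/4e^2\le 1/16$, the inequality (i) follows from $d\ge k(g-k)$ when $k\ge g/14$. In particular it does so for every $k$ when $g\le 14$.

The quadratic term in (i), and its dependence on the arithmetic of $k$, cannot be avoided. Let $d(g,k)$ be the largest number of moduli of a family of relative dimension $g$ for which $R_k$ is not dense. For $\nu\ge2$, let $\Sigma_\nu\subset\ZZ_{\ge0}$ be the additive monoid generated by the numbers $2^{j-1}\binom{\nu}{j}$, $1\le j\le\nu$. Put
\[
c_k=\max\left(\ \max_{k\notin\Sigma_\nu}\frac{\nu-1}{4\nu^2}\ ,\ \ \max_{\nu\nmid k}\frac{\nu-2}{4\nu^2}\ \right),
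\]
where both inner maxima are taken over $\nu\geq 2$.

\begin{theorem}\label{optimal}
Let $1\le k\le g/2$.
\begin{enumerate}
\item[\textbf{A.}] There is a family with $k(g-k)-1$ moduli, whose geometric generic fibre has endomorphism ring $\ZZ$, such that $B(\RR)\ne\emptyset$ and $R_k=\emptyset$. Hence $d(g,k)=k(g-k)-1$ if $k\ge g/14$.
\item[\textbf{B.}] If $k$ is odd and $g$ is even, then $d(g,k)=\max\big(k(g-k)-1,\ \lfloor g^2/16\rfloor\big)$.
\item[\textbf{C.}] For every fixed $k$, one has $d(g,k)=c_kg^2+O(g)$.
\end{enumerate}
\end{theorem}

For instance $c_k=1/16$ for odd $k$, while $c_2=1/18$, $c_4=1/25$ and $c_6=3/64$. We also obtain three applications.

\begin{theorem}\label{appl}
\begin{enumerate}
\item[\textbf{A.}] In every family with $g\ge2$ and $d\ge g-1$, the fibres that are not simple over $\RR$ are dense in $B(\RR)$.
\item[\textbf{B.}] Real curves whose Jacobian has a real abelian subvariety of dimension $k$ are dense in the moduli space $\mathscr M_g^\RR$ of real curves if $k(g-k)\le 3g-3$, and in its hyperelliptic locus if $k(g-k)\le 2g-1$.
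\item[\textbf{C.}] Such curves are dense among the smooth real plane curves of degree $5$, $6$ or $7$ if $k=2$, and among those of degree $5$ if $k=3$.
\end{enumerate}
\end{theorem}

The starting point of this paper is a theorem of de Gaay Fortman \cite[Theorem 1.2]{dGF}, which is a real version of a theorem of Colombo and Pirola \cite{CP}. It asserts that $R_k$ is dense if, for some $t$ and some $k$-dimensional $W\subset H^{1,0}(A_t)$, the kernel of $q$ on $W\otimes H^{1,0}(A_t)$ is $\bigwedge^2W$. That hypothesis implies (iii), for any non-zero $w\in W$, and it implies $d\ge k(g-k)+k(k+1)/2$. So for algebraic families Theorem \ref{main} contains de Gaay Fortman's theorem, and it lowers the required number of moduli to the optimal value. The applications in \cite{dGF} cover $k\le3$ for $\mathscr M_g^\RR$ and $k=1$ for plane curves. The new cases for $\mathscr M_g^\RR$ are $k=4$, $8\le g\le13$ and $k=5$, $g\in\{10,11\}$.

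Over $\CC$, Izadi \cite{Iz} and Chai \cite{Ch} proved density for subvarieties of small codimension, and Tayou and Tholozan \cite{TT} proved equidistribution when a certain characteristic form does not vanish. Khelifa--Urbanik \cite{KU} and Eterovi\'c--Scanlon \cite{ES} deduced from the Ax--Schanuel theorem that likely intersections with the Hecke translates of a given special subvariety are dense; see \cite{BBDU} for a recent refinement. This gives the bound $k(g-k)$ for \emph{Hodge generic complex} families. Our Proposition \ref{likely} is a real version of their argument.

For a family that is not Hodge generic, the main question is a different one: does the Shimura variety generated by the family contain even one point with a suitable subvariety? This question is arithmetic, and the answer can be no. We settle it, compatibly with the real structure, using Satake's classification and Hasse principles. The same tools were used by Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{GMST} to find the largest compact subvarieties of the moduli space of complex abelian varieties. The families of dimension $\lfloor g^2/16\rfloor$ in Theorem \ref{optimal}.B are compact Shimura varieties of the kind that is extremal in their work.

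\begin{remark}
Two limits of our results should be stated. First, \cite{dGF} allows holomorphic families, whereas we need algebraicity. Second, Theorem \ref{optimal} shows that our bounds are optimal over all families, but it is not a converse for each family. The Zilber--Pink conjecture predicts that $R_k$ is never Zariski dense in a Hodge generic family with $d<k(g-k)$. We do not prove this.
\end{remark}

\subsection{Outline of the paper}
Section \ref{s2} reduces density to the existence of one suitable complex structure. Section \ref{s3} describes the monodromy of a simple family with at least $g-1$ moduli, and Section \ref{s4} constructs the complex structures. Theorems \ref{main}, \ref{optimal} and \ref{appl} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}.

\section{Real Likely Intersections}\label{s2}

Fix $b\in B(\RR)$, and replace $B$ by an affine neighbourhood of $b$. The space $V=H_1(A_b(\CC),\QQ)$ carries the Riemann form $E$ and the involution $\iota$ induced by complex conjugation, with $E(\iota x,\iota y)=-E(x,y)$. We view the eigenspace decomposition $V=V^+\oplus V^-$ as a $\ZZ/2$-grading, so that \emph{graded} means $\iota$-stable. Adjunction for $E$ is written $*$. An endomorphism $u$ is \emph{symmetric} if $u^*=u$ and \emph{skew} if $u^*=-u$.

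Let $\HH$ be the Siegel space of \emph{positive} complex structures $J$ on $V_\RR$, those for which $E(x,Jy)$ is symmetric and positive definite. It has the anti-holomorphic isometric involution $\sigma(J)=-\iota J\iota$. Complex conjugation lifts to an involution $\sigma$ of the universal cover $\widetilde B$ of $(B(\CC),b)$ fixing the base point, and the period map $t\mapsto J_t$ commutes with $\sigma$.

Let $\Omega$ be the connected component of the base point in $\widetilde B^\sigma$. For $t\in\Omega$, the real abelian subvarieties of $A_t$ correspond to the graded subspaces $P\subset V$ with $J_tP_\RR=P_\RR$. We also write $R_k$ for the preimage of $R_k$ in $\Omega$. Density in $B(\RR)$ is equivalent to density in $\Omega$ for every $b$. We shall use that a nowhere dense analytic subset of a complex manifold meets the fixed locus of an anti-holomorphic involution in a nowhere dense set.

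Let $G\subset \mathrm{Sp}(V)$ be the generic Hodge group, that is, the smallest $\QQ$-subgroup whose real Lie algebra contains all the $J_t$. Let $M$ be the identity component of the Zariski closure of the monodromy group. Both are normalized by $\iota$. By theorems of Deligne and Andr\'e, $M$ is a semisimple normal subgroup of the connected reductive group $G$, and the period map takes its values in $D=M(\RR)^+\cdot J_b$; see \cite{An,Mo}.

A \emph{factor} of $V$ is a non-zero graded $G$-stable subspace. It is the homology of a family over a finite \'etale cover of $B$, with the same $\widetilde B$ and $\Omega$. We call $V$ \emph{simple} if it has no factor other than itself. In general, $V$ is an orthogonal sum of simple factors.

A \emph{constituent} of $M$ is a minimal non-trivial connected normal $\QQ$-subgroup $H$ normalized by $\iota$. Either $H$ is $\QQ$-simple, or it has two $\QQ$-simple factors, exchanged by $\iota$. Since the monodromy group is discrete, no $\QQ$-simple factor has a compact group of real points. We have
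\[
D\cong\prod_H D_H,\qquad D_H=H(\RR)^+\cdot J_b .
\]
Let $d_H$ be the generic rank of the component $\pi:\widetilde B\to D_H$ of the period map, so that $d\le\sum_H d_H$. Let $\Lambda=\Lambda_H\subset\End(V)$ be the $\QQ$-algebra generated by $\fh=\Lie H$.

\begin{theorem}[Mok--Pila--Tsimerman {\cite[Theorem 1.1]{MPT}}]\label{AS}
Let $u:D'\to\Gamma\backslash D'$ be the uniformization of a connected Shimura variety. Let $Z\subset D'$ and $X\subset\Gamma\backslash D'$ be irreducible algebraic subvarieties. Then every irreducible analytic subset of $Z\cap u^{-1}(X)$ of dimension greater than $\dim Z+\dim X-\dim D'$ lies in a proper weakly special subdomain. \qed
\end{theorem}

\begin{proposition}\label{likely}
Let $H$ be a constituent of $M$. Let $P\subset V$ be a non-degenerate graded subspace of dimension $2k$, with orthogonal projector $\epsilon$, and assume that $H=M$ or that $\epsilon\in\Lambda$. If
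\[
Z=\{J\in D_H: J\epsilon=\epsilon J\}
\]
is non-empty and has codimension $c\le d_H$ in $D_H$, then $R_k$ is dense in $\Omega$.
\end{proposition}

\begin{proof}
Let $L$ be the identity component of the centralizer of $\iota$ in $H$. If $x,y\in D_H^\sigma$, then $y=\exp(Y)\cdot x$ for a unique $Y\in\fh_\RR$ that anticommutes with $x$. Uniqueness gives $\iota Y\iota=Y$, so $L(\RR)^+$ is transitive on $D_H^\sigma$.

The set $Z$ is an intersection of two complete totally geodesic complex submanifolds of $\HH$. It is therefore a connected totally geodesic complex submanifold, and it is algebraic. It is $\sigma$-stable, so it contains a fixed point of $\sigma$, namely the midpoint of $J$ and $\sigma(J)$ for any $J\in Z$.

After a finite \'etale base change, $\pi$ induces a morphism $B_\CC\to\Gamma\backslash D_H$, with $\Gamma\subset H^{\rm ad}(\QQ)$ neat and arithmetic \cite{Bo}. If $H$ has two $\QQ$-simple factors, we write $D_H=D_1\times D_2$ and take $\Gamma$ to be a product. Let $X$ be the closure of the image, and let $\widetilde X\subset D_H$ be its preimage. By Baire's theorem, every non-empty open subset of $\Omega$ contains a point $t_0$ such that:
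\begin{itemize}
\item $x=\pi(t_0)$ is Hodge generic in $D_H$;
\item $\widetilde X$ is smooth at $x$, and $\pi:\widetilde B\to\widetilde X$ is a submersion at $t_0$;
\item in the case of two factors, both maps $\widetilde X\to D_i$ have constant rank near $x$.
\end{itemize}
Choose $\gamma_0\in L(\RR)^+$ with $x\in Z':=\gamma_0Z$.

We claim that $Z'\cap\widetilde X$ has dimension $d_H-c$ at $x$. Otherwise it has a component $U\ni x$ with $\dim U>d_H-c\ge0$. The weakly special subdomains through a Hodge generic point are the fibres of the projections to products of $\QQ$-factors. So by Theorem \ref{AS} we are in the case of two factors and, say, $U\subset D_1\times\{x_2\}$.

The involution $\sigma$ fixes $x$, preserves $Z'$ and the germ of $\widetilde X$, and exchanges the two factors. Hence the two projections of $T_x\widetilde X$ have the same dimension $d'$, and the two projections of $T_xZ'$ have the same codimension $c'$. Moreover $2c'\le c\le d_H\le 2d'$. At $x$, the fibres of $\widetilde X$ and $Z'$ over $x_2$ have dimensions $d_H-d'$ and $\dim D_1-c+c'$. No proper weakly special subdomain of $D_1$ contains $U$, so Theorem \ref{AS}, applied in $D_1$, gives
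\[
\dim U\le d_H-d'-c+c'\le d_H-c .
\]
This contradiction proves the claim. (This fibrewise use of Ax--Schanuel also appears in \cite{EZ}.)

The group $L(\CC)$ acts on the compact dual of $D_H$. So $(t,\gamma)\mapsto\gamma^{-1}\pi(t)$ is a holomorphic map from a neighbourhood of $(t_0,\gamma_0)$ in $\widetilde B\times L(\CC)$ to $D_H$. It intertwines $(t,\gamma)\mapsto(\sigma t,\bar\gamma)$ with $\sigma$. It is a submersion at $(t_0,\gamma_0)$, since the image of its differential is a complex subspace containing the tangent space of $D_H^\sigma$. Near this point, the preimage $I$ of $Z$ is thus a connected complex manifold of dimension $\dim B+\dim L-c$, with an anti-holomorphic involution.

By the claim, the fibre of $I\to L(\CC)$ has dimension $\dim B-c$ at $(t_0,\gamma_0)$. By semicontinuity of fibre dimension, $I\to L(\CC)$ is a submersion outside a nowhere dense analytic subset. Hence there are real points of $I$, arbitrarily close to $(t_0,\gamma_0)$, at which $I(\RR)\to L(\RR)$ is a submersion. As $L(\QQ)$ is dense in $L(\RR)$ \cite[Theorem 7.7]{PR}, we find $t\in\Omega$ arbitrarily close to $t_0$ and $\gamma\in L(\QQ)$ with $\pi(t)\in\gamma Z$.

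Now $\gamma P$ is rational and graded, and its projector $\gamma\epsilon\gamma^{-1}$ commutes with $\pi(t)$. If $H=M$, then $\pi(t)=J_t$. Otherwise $J_t$ is conjugate to $\pi(t)$ under the other constituents, which commute with $\gamma\epsilon\gamma^{-1}\in\Lambda$. In both cases $t\in R_k$.
\end{proof}

Abelian surfaces are best treated by hand.

\begin{lemma}\label{surfaces}
If $g=2$ and $d\ge1$, then $R_1$ is dense in $\Omega$.
\end{lemma}

\begin{proof}
For $t\in\Omega$, let $S_t$ be the scalar product $E(x,J_ty)$ on $V_\RR^+$. If $S_t(x,y)=0$ for non-zero $x,y\in V^+$, then $J_ty$ spans the rational line $V_\RR^-\cap x^\perp$, so $t\in R_1$.

Suppose that the $S_t$ are not all proportional. By analyticity, every non-empty connected open subset of $\Omega$ contains points $t_1,t_2$ at which they are not proportional. There are $x,y\in V^+$ with $S_{t_1}(x,y)<0<S_{t_2}(x,y)$, and the intermediate value theorem gives a point of $R_1$ in that subset.

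Suppose that the $S_t$ are all proportional. Write $J_b=N_++N_-$, where $N_\pm$ vanishes on $V^\mp$. Then $N_+,N_-,\iota$ span a subalgebra $\mathfrak l\cong\mathfrak{sl}_2(\RR)$ of $\mathfrak{sp}(V_\RR)$. The period map sends $\Omega$, and hence $\widetilde B$, into the disc $\HH\cap\mathfrak l$. It is not constant, so its image spans $\mathfrak l$, and the monodromy normalizes $\mathfrak l$. The normalizer of $\mathfrak l$ is $\mathfrak l\oplus\mathfrak{so}_2$, and $\fm=\Lie M$ is non-zero and semisimple. Thus $\mathfrak l=\fm_\RR$. The eigenline $\RR N_+$ of $\mathrm{ad}\,\iota$ is therefore rational, so all the $S_t$ are multiples of one rational form, and $R_1=\Omega$.
\end{proof}

\section{Simple Families with Many Moduli}\label{s3}

In Sections \ref{s3} and \ref{s4} we assume that
\begin{equation}\label{standing}
V\text{ is simple},\qquad g\ge3,\qquad d\ge g-1 .
\end{equation}

\subsection{The monodromy representation}
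We use the following results of Satake \cite{Sa}; see also \cite[\S1.3]{De}. The simple factors $\fs$ of $\fm_\RR$ are absolutely simple, and the compact ones commute with every $J\in D$. At most one non-compact factor acts non-trivially on each irreducible summand of $V_\CC$. If $\fs$ is non-compact, each non-trivial irreducible $\fs$-submodule $U$ of $V_\CC$ is one of the following:
\begin{itemize}
\item the standard $N$-dimensional representation, or its dual, of $\mathfrak{su}(p,N-p)$ with $N\ge3$, of $\mathfrak{sp}_N(\RR)$, or of $\mathfrak{so}^*(N)$ with $N\ge8$;
\item the representation $\bigwedge^j\CC^{p+1}$ of $\mathfrak{su}(p,1)$, with $2\le j\le p-1$;
\item a spin or half-spin representation of $\mathfrak{so}(p,2)$, with $p=5$ or $p\ge7$.
\end{itemize}
Here either half-spin representation of $\mathfrak{so}(6,2)$ counts as the standard representation of $\mathfrak{so}^*(8)$. We call the three standard cases types A, C and D. The dimension of the symmetric domain $D_\fs$ is respectively
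\[
p(N-p),\qquad N(N+2)/8,\qquad N(N-2)/8 .
\]
In the two other cases it is $p$. For compact $\fs$, we let $D_\fs$ be a point.

Put $V_\fs=\fs V_\RR$. For a constituent $H$, let $2g_H$ be the sum of the $\dim V_\fs$ over the non-compact factors $\fs$ of $\fh_\RR$. Then $\sum_H g_H\le g$. So we can choose, and we now fix, a constituent $H$ with
\begin{equation}\label{choice}
d_H\ge \frac{g_H}{g}\,d .
\end{equation}
From now on $\fs$ denotes a simple factor of $\fh_\RR$. Let $f$ be the number of these factors, and let $a\ge1$ be the number of non-compact ones.

\begin{lemma}\label{standard}
One has $V_\RR=\bigoplus_\fs V_\fs$. There are a type (A, C or D) and integers $N,\mu$, all independent of $\fs$, such that $V_{\fs,\CC}$ is the sum of $\mu$ copies of the standard $N$-dimensional representation $U_\fs$ and, in type A, of $\mu$ copies of its dual.
\end{lemma}

\begin{proof}
By \eqref{standing} and \eqref{choice} we have $\dim D_H\ge\frac23g_H$. So some non-compact $\fs$ satisfies $\dim V_\fs\le3\dim D_\fs$. The module $V_{\fs,\CC}$ is symplectic. Hence an irreducible summand that is not symplectic contributes at least twice its dimension.

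An exterior power for $\mathfrak{su}(p,1)$ would give $\dim V_\fs\ge12,20,20$ for $p=3,4,5$, and $\dim V_\fs\ge\binom{p+1}2$ for $p\ge6$. A spin representation would give $\dim V_\fs\ge16,32,32$ for $p=5,7,8$, and $\dim V_\fs\ge2^{\lfloor(p+1)/2\rfloor}$ for $p\ge9$. All these numbers exceed $3p$. The two half-spin representations of $\mathfrak{so}(6,2)$ cannot both occur, since $32>18$. So $\fs$ acts through one standard representation and its dual.

The other simple factors of $\fh_\CC$ are isomorphic to $\fs_\CC$. If one of them acted non-trivially on $V_{\fs,\CC}$, we would get $\dim V_\fs\ge N^2>3\dim D_\fs$. Since $\mathrm{Aut}(\CC)\times\langle\iota\rangle$ permutes the simple factors of $\fh_\CC$ transitively, the same description holds for all of them. Finally $V^H=0$, because $V$ is simple.
\end{proof}

It follows that $\Lambda_\CC\cong M_N(\CC)^z$, where $z=2f$ in type A and $z=f$ otherwise. The simple $\Lambda_\CC$-modules are permuted transitively by $\mathrm{Aut}(\CC)\times\langle\iota\rangle$, as complex conjugation exchanges $U_\fs$ and its dual. The Lie algebra $\fh$ consists of the skew elements of $\Lambda$ that have trace zero on every simple module. The connected group $G$ normalizes $\Lambda$, so it centralizes the centre of $\Lambda$. We also have
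\begin{equation}\label{basic}
2g=zN\mu,\qquad \dim V_\fs=\frac{2g}f,\qquad g_H=\frac{ag}f,\qquad d_H\ge\frac{ad}f,\qquad \max_\fs\dim D_\fs\ge\frac df .
\end{equation}

\begin{lemma}\label{domain}
\begin{enumerate}
\item If $\fs$ is non-compact, every $J\in D$ acts on $V_\fs$ as an element of $\Lambda_\RR$.
\item If $J\in D_H$, $J'\in\HH$ and $J'J^{-1}\in\Lambda_\RR$, then $J'\in D_H$.
\item Any finite set of commuting symmetric idempotents of $\Lambda$ commutes with some $J\in D_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. On an isotypic part $U\otimes\CC^\mu$ of $V_{\fs,\CC}$, the element $J\in\Lie G_\RR$ acts as $J_1\otimes1+1\otimes J_2$, with $J_1,J_2$ semisimple and $J_1$ not scalar. As $J$ has only two eigenvalues, $J_2$ is scalar.

2. Write $J'=\exp(Y)J\exp(-Y)$, with $Y$ skew and anticommuting with $J$. Then $Y$ is diagonalizable over $\RR$ and $\exp(2Y)=J'J^{-1}$, so $Y\in\Lambda_\RR$. Thus $Y$ is the sum of an element of $\fh_\RR$ and a central element, and $2Y=Y-JYJ^{-1}\in\fh_\RR$.

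3. The elements $1-2\epsilon$ generate a finite subgroup of $\Lambda\cap \mathrm{Sp}(V)$. For $u$ in this group and $J\in D_H$ we have $uJu^{-1}J^{-1}\in\Lambda_\RR$. By 2, the group preserves $D_H$, and by Cartan's theorem it has a fixed point there.
\end{proof}

\subsection{Decomposition into blocks}
Let $V_0\subset V$ be a minimal non-zero graded $\Lambda$-submodule. All simple $\Lambda_\CC$-modules occur in $V_{0,\CC}$ with the same multiplicity $m$, and $1\le m\le\mu$. The algebra $\Delta=\End_\Lambda(V_0)$ is graded by conjugation with $\iota$. We have $\Delta_\CC\cong M_m(\CC)^z$ and $\Lambda=\End_\Delta(V_0)$. By minimality of $V_0$, the non-zero homogeneous elements of $\Delta$ are invertible. So every graded $\Delta$-module has a homogeneous basis. The rank of $V_0$ is $r=N/m$.

The translates of $V_0$ by the commutant of $\Lambda$ span $V$. Hence this commutant contains a homogeneous element $u=\pm u^*$ such that $\beta(x,y)=E(x,uy)$ is non-zero on $V_0$. By minimality, $\beta$ is non-degenerate on $V_0$. Adjunction for $\beta$ induces $*$ on $\Lambda$, so it induces an involution of $\Delta$. The formula $\beta(\delta x,y)=\tr(\delta\, h(x,y))$, for $\delta\in\Delta$, defines a homogeneous non-degenerate form $h:V_0\times V_0\to\Delta$, which is hermitian or skew-hermitian.

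\begin{lemma}\label{blocks}
Either every non-degenerate graded $\Delta$-submodule of $V_0$ has a homogeneous orthogonal basis, or every such submodule is an orthogonal sum of graded hyperbolic planes.
\end{lemma}

\begin{proof}
If all homogeneous vectors of $V_0$ are isotropic, the second alternative holds. Otherwise let $\theta=h(v,v)\ne0$, with $v$ homogeneous. A non-zero non-degenerate graded submodule contains homogeneous $x,y$ with $h(x,y)\neq 0$, and after rescaling $x$ we have $h(x,y)=\theta$. Then $x$ and $y$ have the same degree, and $h(y,x)=\theta$. So one of the homogeneous vectors $x$, $y$, $x+y$ is not isotropic. Split it off and continue.
\end{proof}

Apply the lemma to $V_0$, and let $n\in\{r,r/2\}$ be the number of summands. The projectors are symmetric idempotents of $\Lambda$. They commute with $\iota$ and have rank $N/n$ on each simple $\Lambda_\CC$-module. So they decompose $V$ into graded \emph{blocks}:
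\[
V=P_1\perp\dots\perp P_n,\qquad \dim P_j=2\nu,\qquad g=n\nu .
\]

\begin{definition}
We call $V$ \emph{exceptional} if it satisfies \eqref{standing} and either $a<f$, or the type is A and some $\fs$ is $\mathfrak{su}(p,N-p)$ with $p<m$. (This refers to our fixed choices of $H$ and $V_0$.)
\end{definition}

\begin{lemma}\label{facts}
\begin{enumerate}
\item If $V$ is exceptional, then $N=mn$, and in types C and D the integer $m$ is even.
\item If $a=f$, then $M=H$, $V_0=V$ and $D=\HH\cap\Lambda_\RR$. Moreover $r\ge3$, $r\ge2$ and $r\ge5$ in types A, C and D respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose that $V_0$ contains a graded hyperbolic plane. Consider the endomorphism that is $1$ and $-1$ on its two isotropic lines and $0$ on its orthogonal. It lies in $\fh$ and has the eigenvalue $1$ with multiplicity $m$ on each $U_\fs$. So no $\fs$ is compact. In type A this eigenspace is isotropic for the hermitian form on $U_\fs$, so $\min(p,N-p)\ge m$. Thus $V$ is not exceptional. This proves that $n=r$.

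In type C a compact factor, and in type D a non-compact one, has a quaternionic standard representation. Its multiplicity $m$ in the complexification of the real representation $V_{0,\RR}$ is even.

2. A non-compact factor of another constituent would act trivially on every $V_\fs$. Hence $M=H$. By Lemma \ref{domain} we get $D=\HH\cap\Lambda_\RR$, so $G\subset\Lambda^\times$. Thus $V_0$ is a factor, $V_0=V$ and $\mu=m$.

We now use $\dim D\ge g-1>g/2$. In type A we have $\dim D\le gr/4$, so $r\ge3$. In type C we have $\dim D=gr/4+g/2m$, which is at most $g/2$ if $r=1$, because then $m=N\ge2$. In type D we have $\dim D=gr/4-fN/4\le gr/4-2$, so $r\ge5$.
\end{proof}

\section{Constructing Real Abelian Subvarieties}\label{s4}

We keep the assumption \eqref{standing} and the notation of Section \ref{s3}. Let $0<k<g$.

\begin{proposition}\label{multiples}
If $d\ge k(g-k)$ and $\nu$ divides $k$, then $R_k$ is dense in $\Omega$.
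\end{proposition}

\begin{proof}
Let $P$ be a sum of $k/\nu$ blocks. Its projector $\epsilon$ lies in $\Lambda$, and the set $Z$ of Proposition \ref{likely} is non-empty by Lemma \ref{domain}. It is a product of submanifolds $Z_\fs\subset D_\fs$. Since $\dim\epsilon V_\fs=2k/f$, each $Z_\fs$ is the intersection of $D_\fs$ with a submanifold of codimension $k(g-k)/f^2$ in the Siegel space of $V_\fs$. So $Z$ has codimension at most $ak(g-k)/f^2\le ad/f\le d_H$, and Proposition \ref{likely} applies.
\end{proof}

To reach the other values of $k$ we need real elliptic curves. We find them as rational points on a flag variety twisted by $\iota$.

\begin{proposition}\label{nonexc}
If $d\ge k(g-k)$ and $V$ is not exceptional, then $R_k$ is dense in $\Omega$.
\end{proposition}

\begin{proof}
Lemma \ref{facts}.2 applies, so $V_0=V$ and we may take $\beta=E$. Put
\[
V'=V^+\oplus iV^-\subset V_\CC,\qquad \Delta'=\Delta^+\oplus i\Delta^-\subset\Delta_\CC .
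\]
These are new $\QQ$-structures on $V_\CC$ and $\Delta_\CC$, for which $iE$ is rational. Thus $(V',iE)$ is a skew-hermitian $\Delta'$-module, free of rank $r$. For these $\QQ$-structures, let $Y$ be the $\QQ$-variety of isotropic $\Delta_\CC$-submodules of $V_\CC$ that are free of rank one.

Such a submodule is given by an $m$-dimensional subspace of each simple $\Lambda_\CC$-module, subject to orthogonality. So $Y_\CC$ is a product of $f$ varieties of flags of dimensions $(m,N-m)$ in type A, and of $f$ Grassmannians of isotropic $m$-planes in types C and D. In type D we have $2m<N$. Hence $Y$ is a projective homogeneous variety under a connected reductive $\QQ$-group. By a theorem of Harder \cite[Satz 4.3.3]{Ha}, such a variety has a rational point if it has points over $\RR$ and over every $\QQ_\ell$.

\emph{Real points.} Let $F\subset V_\CC$ be the $i$-eigenspace of $J_b$. It is an isotropic $\Delta_\CC$-submodule on which $-iE(x,\bar x)$ is positive definite. It is stable under $x\mapsto\iota\bar x$, so it is spanned by $F\cap V'_\RR$. The simple $\Delta_\CC$-modules occur in $F$ with multiplicities $p$ and $N-p$ in type A, and $N/2$ in types C and D. All these multiplicities are at least $m$, because $V$ is not exceptional and $r\ge2$. So a general vector of $F\cap V'_\RR$ generates a free submodule. This is a real point of $Y$ on which $-iE(x,\bar x)$ is positive definite.

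\emph{$\ell$-adic points.} We may treat each simple factor of the algebra with involution $\Delta'\otimes\QQ_\ell$ separately. If the factor is a product of two algebras exchanged by the involution, a point exists because $r\ge2$. Otherwise the factor is $M_s(\Theta)$ for a division algebra $\Theta$. By Morita equivalence we need an isotropic subspace of rank $s$ in a $\pm$-hermitian space of rank $sr$ over $\Theta$. Over an $\ell$-adic field, an anisotropic form with unitary, symplectic or orthogonal isometry group has rank at most $2$, $1$ or $4$ respectively \cite[Chapters 6 and 10]{Sch}. By Lemma \ref{facts}.2 this rank is at most $r-1$. So twice the Witt index is at least $(s-1)r+1\ge2s-1$, and the Witt index is at least $s$.

Hence $Y(\QQ)\ne\emptyset$. Then $Y$ contains an affine space as a dense open subset, so $Y(\QQ)$ is dense in $Y(\RR)$. We obtain $W\in Y(\QQ)$ on which $-iE(x,\bar x)$ is positive definite.

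Put $l=\dim_\QQ\Delta$. Choose a basis $v_j+iw_j$ ($1\le j\le l$) of $W$, with $v_j\in V^+$ and $w_j\in V^-$. The $v_j$ and $w_j$ span a graded subspace $Q\subset V$ with $Q_\CC=W\oplus\overline W$. It is a non-degenerate $\Delta$-submodule of dimension $2l$. The complex structure $J_Q$ on $Q_\RR$ with $i$-eigenspace $W$ is positive and $\Delta$-linear. It preserves each of the $l$ graded planes $\langle v_j,w_j\rangle$.

By Lemma \ref{blocks}, $Q^\perp$ is an orthogonal sum of graded $\Delta$-submodules, each of even dimension at most $2l$. By Lemma \ref{domain}.3, some $J\in D$ preserves $Q$ and these summands. Replace its restriction to $Q_\RR$ by $J_Q$. The result still lies in $D=\HH\cap\Lambda_\RR$. A suitable sum $P$ of summands and planes has dimension $2k$. It is graded and $J$-stable, hence non-degenerate. The corresponding set $Z$ is non-empty, so it has codimension at most $k(g-k)\le d$ in $D$. Since $H=M$, Proposition \ref{likely} applies.
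\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\subsection{Exceptional families}
Let $V$ be exceptional, and put $\lambda=\nu/f$. By \eqref{basic} and Lemma \ref{facts}.1, we have $\lambda=m\mu$ in type A, and $\lambda=m\mu/2$ with $m$ even in types C and D. So $\lambda$ is an integer and $\lambda\ge\mu$.

\begin{lemma}\label{bounds}
Let $V$ be exceptional, and suppose that $1\le k\le g/2$ and $d\ge k(g-k)$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $4d\le(\nu-1)n^2$ and $4d\le(\nu-2)n^2+4g$;
\item[(b)] $4d\le(\nu-1)n^2$, the type is A, $\mu=1$, $M=H$ and $a<f=\nu$;
\item[(c)] $4d\le kg^2/(k+1)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In type A we have $4\dim D_\fs\le m^2n^2$. In types C and D we have $4\dim D_\fs\le m^2n^2/2+mn$. In all cases $4\dim D_\fs\le\lambda n(n+1)$, and \eqref{basic} gives
\begin{equation}\label{crude}
4d\le g(n+1).
\end{equation}

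Consider the holomorphic tangent space at $J_b$ of the product of the $D_{H'}$ with $H'\ne H$. It consists of skew endomorphisms that commute with $\Lambda$ and vanish on $V_\fs$ for non-compact $\fs$. For compact $\fs$, such an endomorphism is determined on $V_{\fs,\CC}$ by its action on the multiplicity space $\CC^\mu$ of $U_\fs$. There it is a map from one eigenspace of $J_b$ to the other. Therefore
\begin{equation}\label{others}
4d\le4\sum_\fs\dim D_\fs+(f-a)\mu^2 .
\end{equation}

\emph{Case 1: $a=f$.} Then the type is A, $M=H$, $\mu=m\ge2$, $\nu=fm^2$ and $n\ge3$. One factor has $p\le m-1$, so
\[
4d\le(\nu-m^2)n^2+4(m-1)(mn-m+1).
\]
The right-hand side is at most $(\nu-2)n^2+4g$. It is also equal to
\[
(\nu-1)n^2-(m-1)\big(m(n-2)^2+n^2-4\big).
\]
So (a) holds.

\emph{Case 2: $a<f$ and $\lambda=1$.} Then the type is A and $\mu=1$. The commutant of $\Lambda$ is commutative, so $M=H$. Thus $4d\le an^2$, and (b) holds.

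\emph{Case 3: $a<f$, $\lambda\ge2$ and $\nu\le n$.} Since $\mu\le\lambda\le n$, inequality \eqref{others} gives
\[
4d\le(\nu-\lambda)n(n+1)+\lambda^2\le(\nu-2)n^2+\nu n .
\]
As $\nu n=g\le n^2$, (a) holds.

\emph{Case 4: $a<f$, $\lambda\ge2$ and $\nu>n$.} By \eqref{crude} we have $4d\le g\nu=g^2/n$. Since $1/(k+3)\le k/(k+1)^2$, it suffices for (c) to show that $n\ge k+3$. Here $\nu\ge4$, so $g\ge4n$. Also \eqref{crude} gives
\[
n+1\ge4k(1-k/g)\ge2k .
\]
If $k\ge2$, then $g\ge8k-4\ge6k$, and so $n+1\ge10k/3\ge k+4$.

If $k=1$, then $n+1\ge4-1/n$, so $n\ge3$. Suppose that $n=3$. Then $g\ge12$, and by \eqref{basic} some $\fs$ has $\dim D_\fs\ge(g-1)/f\ge11\lambda/4$. This is impossible in type A. In types C and D it gives $9m+6\ge11\mu$, which forces $m=\mu=2$. Then $g=6f$ and $\dim D_\fs\le6$, so \eqref{others} gives $d\le6a+(f-a)\le g-5$. This contradicts \eqref{standing}. Hence $n\ge4$.
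\end{proof}

Put $\kappa=(e-1)/4e^2$. The function $(x-1)/x^2$ decreases for $x\ge2$, and $e\le k+1$. So, under the hypotheses of Lemma \ref{bounds},
\begin{equation}\label{kappa}
\nu\nmid k\quad\Longrightarrow\quad d\le\kappa g^2\le g^2/16 .
\end{equation}

\begin{lemma}\label{noexc}
If a family satisfies (ii) or (iii) of Condition \ref{cond}, none of its simple factors is exceptional.
\end{lemma}

\begin{proof}
Suppose that there is an exceptional factor, and use the notation of Section \ref{s3} for it.

Property (ii) passes to factors. The centre of $\Lambda$ lies in the centre of the commutant of $G$, which is the endomorphism algebra of the geometric generic fibre. Under (ii), the symmetric part of the centre of $\Lambda$ is therefore $\QQ^f$. So every $\fs$ is defined over $\QQ$, and $\iota$ permutes the $\fs$ transitively. They are then all isomorphic, so $a=f$, and each is $\mathfrak{su}(p,N-p)$ with $p<m$. This gives $d\le f(m-1)N=g-fN<g-1$, a contradiction.

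Now assume (iii). The polarization identifies $H^{1,0}(A_t)$ with an eigenspace of $J_t$. Up to a non-zero constant, $q(w,w')(\xi)=E(Y_\xi w,w')$, where $Y_\xi\in\fm_\CC$ is the derivative of the period map along $\xi$. The element $Y_\xi$ lies in the complexified sum of the non-compact factors.

Fix a non-compact $\fs$. By Lemma \ref{facts}.1, either the type is A or $\mu\ge2$. So there is a non-zero skew endomorphism $\alpha$ of $V_{\fs,\CC}$ that commutes with $\fs$. Extend it by zero on the orthogonal complement. It commutes with every $Y_\xi$, and with $J_t$ by Lemma \ref{domain}.1. Thus $\alpha Y_\xi$ is symmetric, whence $E(Y_\xi w,\alpha w)=0$ and $q(w,\alpha w)=0$. For general $w$ we have $\alpha w\ne0$, while $q(w,\cdot)$ is injective by (iii). This is a contradiction.
\end{proof}

\subsection{Arbitrary families}
We now drop \eqref{standing}. Write $V=\bigoplus V_i$ with each $V_i$ simple, of dimension $2g_i$ and with $d_i$ moduli. Then $d\le\sum d_i$.

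\begin{lemma}\label{trich}
If $R_k$ is not dense in $\Omega$, each $V_i$ satisfies one of the following:
\begin{enumerate}
\item[$(\alpha)$] $d_i\le kg_i/2$, with equality only if $g_i=k-1$;
\item[$(\beta)$] $d_i<k(g_i-k)$;
\item[$(\gamma)$] $V_i$ is exceptional, $g_i\ge2k$, $\nu\nmid k$ and $k(g_i-k)\le d_i\le\kappa g_i^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $R_k$ of $V_i$ is not dense, so $g_i\ne k$. If $g_i<k$, then $d_i\le g_i(g_i+1)/2$ gives $(\alpha)$.

Suppose that $g_i>k$ and that $(\beta)$ fails. Then $d_i\ge g_i-1$, and $g_i\ge3$ by Lemma \ref{surfaces}. By Propositions \ref{multiples} and \ref{nonexc}, $V_i$ is exceptional and $\nu\nmid k$. If $g_i\ge2k$, then \eqref{kappa} gives $(\gamma)$. Otherwise we apply \eqref{kappa} with $g_i-k$ in place of $k$, and get $d_i\le g_i^2/16<kg_i/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $R_k$ is not dense in $\Omega$.

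Assume first that some factor, say $V_1$, satisfies $(\gamma)$. Then $\kappa g_1^2\ge kg_1/2$, so $k\le2\kappa g_1$. Every other factor satisfies
\[
d_i\le\max(kg_i,\kappa g_i^2)\le\kappa(2g_1g_i+g_i^2).
\]
Summing, we get $d\le\kappa g^2$, so (i) fails. By Lemma \ref{noexc}, (ii) and (iii) fail as well. This contradicts Condition \ref{cond}.

So every factor satisfies $(\alpha)$ or $(\beta)$, and in particular $d_i\le kg_i$. If some factor $V_1$ satisfies $(\beta)$, then $d<k(g_1-k)+k(g-g_1)=k(g-k)$, which is false.

So all factors satisfy $(\alpha)$, and $k(g-k)\le d\le\sum d_i\le kg/2$. This forces $g=2k$, and $g_i=k-1$ and $d_i=kg_i/2$ for all $i$. Since $k-1$ divides $2k$, we have $k\in\{2,3\}$. If $k=2$, the factor $V_1\oplus V_2$ shows that $R_2=\Omega$. If $k=3$, Lemma \ref{surfaces} gives a real elliptic curve in the fibre of $V_1$ over a dense subset of $\Omega$. Adding the fibre of $V_2$ shows that $R_3$ is dense. Both cases contradict our assumption.
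\end{proof}

\section{Proof of Theorem \ref{optimal}}\label{s6}

\subsection{Linear sections}
\begin{proof}[Proof of Theorem \ref{optimal}.A]
Let $X$ be the moduli scheme over $\RR$ of principally polarized abelian varieties $A$ of dimension $g$ with a symplectic isomorphism $A[3]\cong(\ZZ/3)^g\times\mu_3^g$. It is smooth, quasi-projective and geometrically connected, and it has real points. By Baire's theorem, some $x\in X(\RR)$ has geometric endomorphism ring $\ZZ$.

The points of $X(\CC)$ with a $k$-dimensional abelian subvariety form a countable union of closed subvarieties of codimension $k(g-k)$, none of which contains $x$. Embed $X$ in a projective space. A very general real linear subspace through $x$, of codimension $\dim X-k(g-k)+1$, misses all these subvarieties and meets $X$ transversally at $x$. Take for $B$ the smooth locus of the component of the intersection through $x$. The last assertion follows from Theorem \ref{main}.
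\end{proof}

\subsection{Compact unitary families}
Let $K$ be a CM field of degree $2\nu$. A \emph{partial type} is a non-empty set of embeddings $K\to\CC$ that contains no conjugate pair. There are $2^j\binom\nu j$ partial types of size $j$. One calls $K$ a \emph{Weyl field} if its Galois closure has group $\{\pm1\}^\nu\rtimes S_\nu$. Weyl fields exist for every $\nu$ \cite{CO}. For a Weyl field, the partial types of a given size form one Galois orbit.

\begin{lemma}\label{obstruction}
Let $A$ be a non-zero complex abelian variety on which a Weyl field $K$ acts up to isogeny. If an embedding $\phi_1$ of $K$ does not occur in $\Lie A$, then the dimension of every abelian subvariety of $A$ lies in $\Sigma_\nu$. If a second embedding $\phi_2$ does not occur either, then all these dimensions are divisible by $\nu$.
\end{lemma}

\begin{proof}
It suffices to consider a simple abelian subvariety $X$. Let $C$ be the centre of $\End(X)_\QQ$. The algebra $K\otimes C$ acts on the $X$-isotypic part of $A$. So one of its field factors $K'$ acts on a non-zero abelian variety $X'$ isogenous to a power of $X$.

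The field $K'$ is a $C$-subalgebra of the central simple $C$-algebra $\End(X')_\QQ$. Hence the multiplicity in $\Lie X'$ of an embedding $\tau:K'\to\CC$ depends only on $\tau|_C$. Moreover, at least one of $\tau$ and $\bar\tau$ occurs. For $\zeta:C\to\CC$ put
\[
\Phi(\zeta)=\{\tau|_K:\ \tau|_C=\zeta\}.
\]
If $\phi_1\in\Phi(\zeta)$, then $\zeta$ does not occur in $\Lie X'$. If $\bar\phi_1\in\Phi(\zeta)$, then it does. So no $\Phi(\zeta)$ contains both $\phi_1$ and $\bar\phi_1$.

The map $\Phi$ is Galois equivariant, so its image is the set of all partial types of some size $j$. Thus $2^j\binom\nu j$ divides $[C:\QQ]$, which divides $2\dim X$. Under the second hypothesis, $\phi_2\neq\bar\phi_1$, and no $\Phi(\zeta)$ contains both $\phi_1$ and $\bar\phi_2$. Hence $j=1$.
\end{proof}

\begin{lemma}\label{examples}
Let $\nu\ge2$ and $n\ge1$. Assume that $s=1$ and $k\notin\Sigma_\nu$, or that $s=2$ and $\nu\nmid k$. Then there is a family of relative dimension $\nu n$, with $(\nu-s)\lfloor n^2/4\rfloor$ moduli and with $B(\RR)\ne\emptyset$, in which no complex fibre has an abelian subvariety of dimension $k$.
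\end{lemma}

\begin{proof}
Let $K$ be a Weyl field of degree $2\nu$. On $V=K^n$ put $E(x,y)=\tr_{K/\QQ}\sum\xi_jx_j\bar y_j$, with totally imaginary $\xi_j\in\mathcal O_K$. Choose the signs of the $\xi_j$ so that the signature is $(n,0)$ at $s$ archimedean places and $(\lfloor n/2\rfloor,\lceil n/2\rceil)$ at the others. The $K$-linear positive complex structures form a symmetric domain $D$ of dimension $(\nu-s)\lfloor n^2/4\rfloor$.

Let $\Gamma$ be the principal congruence subgroup of level $3$ in the unitary group of $\mathcal O_K^n$. The smooth quasi-projective variety $\Gamma\backslash D$ carries the polarized abelian scheme with fibres $(V_\RR/\mathcal O_K^n,J)$. Coordinatewise conjugation $\iota$ changes the sign of $E$ and normalizes $\Gamma$. So it induces compatible anti-holomorphic involutions of the base and of the total space. They are algebraic by Borel's theorem \cite{Bo}, and the family descends to $\RR$. The diagonal complex structure in $D$ gives a real point. Now apply Lemma \ref{obstruction}.
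\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}.B]
The upper bound is Theorem \ref{main} with $e=2$. The lower bound follows from part A and from Lemma \ref{examples} with $\nu=2$, $s=1$ and $n=g/2$, since $\Sigma_2=2\ZZ_{\ge0}$.
\end{proof}

\subsection{The asymptotic formula}
We need a converse to Lemma \ref{obstruction}, valid over $\RR$ and for every CM field.

\begin{lemma}\label{converse}
In case (b) of Lemma \ref{bounds}, suppose that exactly one $\fs$ is compact and that each of the others is $\mathfrak{su}(p,n-p)$ with $\min(p,n-p)\ge k$. If $n\ge k+3$ and $k\in\Sigma_\nu$, then $R_k$ is dense in $\Omega$.
\end{lemma}

\begin{proof}
As $\mu=1$, we have $\Lambda=\End_K(V)$, where $K$ is the centre of $\Lambda$. The group $G$ centralizes $K$, so by Lemma \ref{domain}.2 the domain $D$ consists of all $K$-linear positive complex structures.

The involution $\iota$ preserves the unique compact factor $\fs$. So $H$ is $\QQ$-simple, and $K$ is a CM field of degree $2\nu$. On $V_\fs$, the element $J_b$ commutes with $\fs$, so it acts as a non-real scalar of $K_\RR$. Hence some embedding $\phi_1$ of $K$ does not occur in $(V_\RR,J_b)$. Since $\iota$ anticommutes with $J_b$, it also follows that $\iota$ acts on $K$ by complex conjugation.

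Let $K_0\subset K$ be the maximal totally real subfield, and fix a totally imaginary $\xi\in K^\times$. Then $V=K\otimes_{K_0}V^+$ and $E=\tr_{K/\QQ}(\xi h_0)$, where $h_0$ is the hermitian extension of a quadratic form of rank $n$ on $V^+$ over $K_0$. Its signatures are given by the multiplicities of the embeddings of $K$ in $(V_\RR,J_b)$.

Let $C_j$ be the \'etale $\QQ$-algebra attached to the Galois set of partial types of size $j$. Let $K_j$ be the one attached to the set of pairs $(\Phi,\phi)$, with $\Phi$ such a partial type and $\phi\in\Phi$. Both are products of CM fields, and $K_j$ contains $C_j$ and $K$. The $K$-rank of $K_j$ is $\frac j{2\nu}\dim_\QQ C_j\le\frac12\dim_\QQ C_j$.

Since $\Phi$ and $\bar\Phi$ never both contain $\phi_1$, the algebra $C_j$ has a CM type in which no member contains $\phi_1$. The induced CM type of $K_j$ defines a complex structure on $K_j\otimes\RR$ in which $\phi_1$ does not occur. It is positive for a form $\tr(\eta x\bar y)$ with $\eta$ totally imaginary. Let $\iota$ act on $K_j$ by complex conjugation. Then $C_j\subset K_j$ is a graded sub-Hodge structure of dimension $2^j\binom\nu j$.

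As $k\in\Sigma_\nu$, some orthogonal sum $Q$ of spaces $K_j$ has $K$-rank at most $k$ and contains a graded sub-Hodge structure $P$ of dimension $2k$. As above, $Q^+$ is a quadratic space over $K_0$. It embeds in $V^+$ at every real place: at the place below $\phi_1$ both are definite of the same sign, and elsewhere $\min(p,n-p)\ge k$. It embeds at every finite place, because the ranks differ by at least $3$. By the Hasse--Minkowski theorem it embeds over $K_0$ \cite[63:21, 66:3]{OM}.

So $Q$ embeds in $V$, compatibly with $K$, $E$ and $\iota$. Its orthogonal is an orthogonal sum of $K$-lines, and therefore carries a $K$-linear positive complex structure. We obtain $J\in D$ preserving $P_\RR$. Since $H=M$ and $d\ge k(g-k)$, Proposition \ref{likely} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}.C]
Choose $\nu$ and $s$ as in Lemma \ref{examples} with $c_k=(\nu-s)/4\nu^2$. For large $g$, write $g=\nu n+g'$ with $n$ even and $k<g'\le k+2\nu$. Multiply the family of Lemma \ref{examples} by a fixed geometrically simple real abelian variety of dimension $g'$. A $k$-dimensional abelian subvariety of a fibre would project trivially to this factor. So $R_k=\emptyset$, and
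\[
d(g,k)\ge c_k(g-g')^2=c_kg^2-O(g).
\]

For the upper bound, suppose that $R_k$ is not dense in $\Omega$. We show that every simple factor satisfies $d_i\le c_kg_i^2+kg_i$. Summing then gives $d\le c_kg^2+kg$.

This is clear in cases $(\alpha)$ and $(\beta)$ of Lemma \ref{trich}. In case $(\gamma)$ we drop the index $i$. Since $\nu\nmid k$, we have $(\nu-2)n^2\le4c_kg^2$. This settles case (a) of Lemma \ref{bounds}. Case (c) follows from $k\notin\Sigma_{k+1}$.

Consider case (b). If $n\le k+2$, then \eqref{crude} gives $d\le kg$. If, besides one compact factor, a second factor has $\min(p,n-p)<k$, then $4d\le(\nu-2)n^2+4kn$. In the remaining case Lemma \ref{converse} shows that $k\notin\Sigma_\nu$, and then $4d\le(\nu-1)n^2\le4c_kg^2$.
\end{proof}

\section{Proof of Theorem \ref{appl}}\label{s7}

\begin{proof}[Proof of Theorem \ref{appl}.A]
If $V$ is not simple, no fibre over $\Omega$ is simple. By Lemma \ref{surfaces} and Proposition \ref{nonexc}, we may therefore assume that $V$ is exceptional. Then $n\ge2$ by \eqref{crude}, so $0<\nu<g$.

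Let $\epsilon\in\Lambda$ be the projector onto the block $P_1$. It has rank $m$ on each $U_\fs$. The corresponding set $Z=\prod Z_\fs$ is non-empty by Lemma \ref{domain}.3. The elements of $\fs$ that anticommute with $1-2\epsilon$ form a space of real dimension $2m(N-m)$ in type A, and $m(N-m)$ in types C and D. The complex codimension of $Z_\fs$ in $D_\fs$ is at most half of this, which is less than $g/f$ by \eqref{basic}. So $Z$ has codimension at most $g_H-1$.

On the other hand, \eqref{choice} gives $d_H\ge g_H(1-1/g)\ge g_H-1$. By Proposition \ref{likely}, $R_\nu$ is dense in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{appl}.B and C]
The moduli stacks of curves and of hyperelliptic curves of genus $g\ge2$ are smooth Deligne--Mumford stacks over $\RR$. By \cite[\S\S7--8]{dGF}, every real point lifts to a real point of an \'etale chart $B$, and $B(\RR)\to\mathscr M_g^\RR$ is continuous. We may take $B$ connected, and then it is geometrically connected. By the Torelli theorem, the relative Jacobian has $3g-3$, respectively $2g-1$, moduli. The Jacobian of a very general curve, and that of a very general hyperelliptic curve, has endomorphism ring $\ZZ$. So case (ii) of Theorem \ref{main} gives B.

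Plane curves of degrees $5$, $6$, $7$ have genera $6$, $10$, $15$ and depend on $12$, $19$, $27$ moduli. In each case listed in C we have $d\ge k(g-k)$ and $k\ge g/14$. So case (i) of Theorem \ref{main} applies.
\end{proof}

\end{document}
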